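\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\SheafHom}{{\mathcal H}om}
\newcommand{\SheafExt}{{\mathcal E}xt}

\begin{document}
\title[Stability via holonomy]
{A short proof of the stability of Markman's sheaf over the square of a holomorphic symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n\geq 4$. Markman proved that a twisted reflexive sheaf of rank $2n-2$ over $X\times X$, with a prescribed singularity along the diagonal, is $\omega\boxplus\omega$-slope-stable for all K\"{a}hler classes $\omega$. The main example is the relative extension sheaf over the square of a moduli space of sheaves on a $K3$ surface. We give a short proof of his theorem, in the same generality. The leading term along the diagonal of the Pl\"{u}cker vector of a subsheaf is a tensor field on $X$ with values in a line bundle. If the subsheaf destabilizes, then this tensor field is parallel, and that is incompatible with the holonomy group being $Sp(n)$.
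\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of the relative extension sheaf}
A compact K\"{a}hler manifold is called {\em irreducible holomorphic symplectic} if it is simply connected and its holomorphic $2$-forms are the scalar multiples of a single symplectic form $\sigma$. Moduli spaces of sheaves provide examples. Fix a polarized $K3$ surface $(S,H)$ and a primitive Mukai vector $v$, and suppose that the moduli space $\M$ of $H$-stable sheaves with Mukai vector $v$ is smooth and compact, of dimension $2n\geq 4$. Then $\M$ is irreducible holomorphic symplectic \cite{ogrady,yoshioka}.

Choose a universal sheaf $\U$ over $S\times\M$, twisted by the pullback of a Brauer class $\theta$ on $\M$. Writing $\pi_{ij}$ for the projections of $\M\times S\times\M$ to the products of two factors, we obtain over $\M\times \M$ the twisted sheaf
\begin{equation}
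\label{eq-E}
E:=\SheafExt^1_{\pi_{13}}(\pi_{12}^*\U,\pi_{23}^*\U).
\end{equation}
The two projections of a cartesian square will be denoted by $f_1$ and $f_2$, and we abbreviate $f_1^*\omega+f_2^*\omega$ by $\tilde{\omega}$.

\begin{defi}
Let $\kappa$ be a K\"{a}hler class on a compact manifold $Z$ of dimension $m$. For an untwisted coherent sheaf $G$ put $\deg_\kappa(G):=\int_Z\kappa^{m-1}c_1(G)$. A torsion free, possibly twisted, sheaf $E$ is {\em $\kappa$-slope-stable} if $\deg_\kappa(\SheafHom(E,F))<0$ for all coherent subsheaves $F\subset E$ with $0<\rank(F)<\rank(E)$.
\end{defi}

\begin{thm}[{Markman \cite[Theorem 1.2]{naturality}}]
\label{thm-modular}
For each K\"{a}hler class $\omega$ on $\M$, the sheaf (\ref{eq-E}) is $\tilde{\omega}$-slope-stable.
\end{thm}

The purpose of this note is to simplify the proof of this result and of its generalization, Theorem \ref{thm-stability} below. Markman had previously treated certain moduli spaces for which the Brauer class has order $2n-2$ \cite[Theorem 7.4]{markman-hodge}, as well as Hilbert schemes of points on $K3$ surfaces with trivial Picard group \cite[Theorem 1.1]{markman-stability}. The general statement is used to show that the deformations of $E$ to squares of manifolds of $K3^{[n]}$-type are canonical \cite{naturality,mmv}. It also enters the recent work of Guo and Zhang on the derived Torelli problem for Kuznetsov components of cubic fourfolds \cite{guo-zhang}. The papers \cite{mmv,guo-zhang} quote the theorem from \cite{naturality}, and we know of no other proof in the literature.

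\subsection{A criterion along the diagonal}
\label{sec-setup}
From now on $X$ is any irreducible holomorphic symplectic manifold of dimension $2n\geq 4$. Blowing up the image of the diagonal embedding $\delta$ produces the commutative square
\[
\begin{CD}
D @>{\iota}>> Y\\
@V{p}VV @VV{\beta}V\\
X @>>{\delta}> X\times X,
\end{CD}
\]
with exceptional divisor $D=\PP(TX)$. The normal bundle $\iota^*\OO_Y(D)$ is the tautological line subbundle $\ell$ of $p^*TX$. Its $\sigma$-orthogonal $\ell^\perp$ contains $\ell$, and
\[
N:=\ell^\perp/\ell
\]
is a symplectic vector bundle of rank $2n-2$ over $D$.

Consider a Brauer class $\theta$ on $X$ and a reflexive $f_1^*\theta^{-1}f_2^*\theta$-twisted sheaf $E$ over $X\times X$, which has rank $2n-2$ and is locally free outside the diagonal. The twist is trivial over the diagonal. We fix a trivialization there, and use it to regard pullbacks to $X$ and to $D$ as untwisted sheaves. Put
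\[
V:=(\beta^*E/{\rm torsion})\otimes\OO_Y(D).
\]

\begin{assumption}
\label{assumption-V}
The sheaf $V$ is locally free and $\iota^*V\cong N$.
\end{assumption}

\begin{thm}[{Markman \cite[Theorem 1.4]{naturality}}]
\label{thm-stability}
If Assumption \ref{assumption-V} holds, then $E$ is $\tilde{\omega}$-slope-stable for each K\"{a}hler class $\omega$ on $X$.
\end{thm}

\begin{rem}
\label{rem-special-case}
According to \cite[Prop.~4.1]{markman-hodge}, the sheaf (\ref{eq-E}) is a reflexive $f_1^*\theta^{-1}f_2^*\theta$-twisted sheaf of rank $2n-2$, is locally free outside the diagonal, and satisfies Assumption \ref{assumption-V}. That proposition describes the singularities of $E$ and makes no assertion about its stability. It exhibits Theorem \ref{thm-modular} as a special case of Theorem \ref{thm-stability}, exactly as in \cite{naturality}.
\end{rem}

\subsection{Comparison of the two proofs}
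In Section \ref{sec-restriction} we attach to a subsheaf $F\subset E$ a non-zero homomorphism from the line bundle $\delta^*\det(F)$ to a tensor bundle of $X$. In Section \ref{sec-proof} we observe that this homomorphism is parallel, unless the line bundle has negative degree. A parallel homomorphism yields a subspace of a fiber of $N$ which is invariant under $Sp(n-1)$, whereas that fiber is an irreducible representation.

The proof in \cite{naturality} works instead with a saturated subsheaf $G'\subset N$ induced by $F$, and has three parts. First, the degrees of $F$ and $G'$ are compared, by means of Grothendieck--Riemann--Roch for $\beta$ and a positivity property of effective divisors on $D$. Second, semistability is deduced from Grothendieck--Riemann--Roch for $p$ and the asymptotics of $c_1(p_*(G'\otimes\ell^{-m}))$ for large $m$. Third, equality is excluded using the stability of $N$ on the fibers of $p$, a vanishing theorem, and the Hard Lefschetz Theorem applied to a varying K\"{a}hler class. We need none of these three steps. We follow a single line bundle, and we obtain the strict inequality directly for the given K\"{a}hler class. Both proofs rely on Yau's theorem and on the holonomy of the Ricci-flat metric.

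Several ideas below are Markman's. Restriction to $D$ is the basis of both \cite{markman-stability} and \cite{naturality}. The K\"{u}nneth computation (\ref{eq-kunneth}) occurs in the proof of \cite[Lemma 2.5]{naturality}. The embedding (\ref{eq-wedge}) and its push-forward to $X$ are used in the proof of \cite[Lemma 2.6]{naturality} to show that $\det(G')$ is not a power of $\ell$, and this is the closest precedent for our argument. Applying Bochner's method to the determinant of a subsheaf is familiar from the theorem of Kobayashi and L\"{u}bke on the stability of Hermite--Einstein bundles \cite{kobayashi,lubke}. Our contribution is to apply it to the leading term of the Pl\"{u}cker vector of $F$, and to exploit the decomposability of that term.

\section{Restriction of Pl\"{u}cker vectors to the exceptional divisor}
\label{sec-restriction}

Let $E$ be as in Theorem \ref{thm-stability} and let $F\subset E$ be a coherent subsheaf of rank $g>0$. We allow $F=E$. The sheaf $\det(F):=(\wedge^gF)^{**}$ is a twisted line bundle, and
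\[
L_F:=\delta^*\det(F)
\]
is an untwisted line bundle on $X$. An element of an exterior power of a vector space is {\em decomposable} if it is a wedge product of vectors. The decomposable elements, including zero, form a closed cone.

\begin{lem}
\label{lemma-leading-term}
\begin{enumerate}
\item
\label{item-s}
For some $k\in\ZZ$ there is a non-zero homomorphism
$s:p^*L_F\otimes\ell^k\rightarrow\wedge^gN$,
all of whose values are decomposable.
\item
\label{item-trivial}
The line bundle $L_E$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-s}) Outside the diagonal $\wedge^gE$ is locally free, so there the map $\wedge^gF\rightarrow\wedge^gE$ factors through $\det(F)$. Over $Y\setminus D$ we thus have a homomorphism
\[
\phi:\beta^*\det(F)\rightarrow\wedge^gV.
\]
Its source and target are locally free over all of $Y$ and carry the same twist. Hence $\phi$ is a section over $Y\setminus D$ of an untwisted vector bundle on $Y$.

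In a small connected neighborhood of a point of the diagonal, choose a generator $\epsilon$ of $\det(F)$ and generically independent sections $e_1,\dots,e_g$ of $F$. The image of $e_1\wedge\dots\wedge e_g$ in $\det(F)$ is $h\epsilon$, for a holomorphic function $h\not\equiv 0$. Each $\beta^*e_i$ defines a holomorphic section of $V(-D)\subset V$, and
\[
\phi(\beta^*\epsilon)=\frac{1}{\beta^*h}\,\beta^*e_1\wedge\dots\wedge\beta^*e_g.
\]
This formula shows that, near $D$, the section $\phi$ is meromorphic and its generic value is non-zero and decomposable. Let $k\in \ZZ$ be its order of vanishing along the irreducible divisor $D$. Then $\phi$ extends to a holomorphic homomorphism
\[
\tilde{\phi}:\beta^*\det(F)\otimes\OO_Y(kD)\rightarrow\wedge^gV,
\]
which is not identically zero on $D$. Its values along $D$ are decomposable, by continuity. Take $s:=\iota^*\tilde{\phi}$.

(\ref{item-trivial}) For $F=E$ the map $\tilde{\phi}$ is a homomorphism of line bundles. Its divisor of zeros is supported in $D$ and does not contain $D$, so it is empty. Therefore $p^*L_E\otimes\ell^k$ is isomorphic to $\det(N)$, which is trivial as $N$ is symplectic. Restriction to a fiber of $p$ gives $k=0$, and so $L_E\cong p_*p^*L_E\cong\OO_X$.
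\end{proof}

We now rewrite $s$ as a tensor field on $X$. The fiber of $\Sym^dT^*X\otimes\wedge^{g+1}TX$ at $x$ is the space of homogeneous polynomial maps $T_xX\rightarrow\wedge^{g+1}T_xX$ of degree $d$.

\begin{lem}
\label{lemma-tensor}
For some $d\geq 0$ there is a non-zero homomorphism
\[
t:L_F\rightarrow\Sym^dT^*X\otimes\wedge^{g+1}TX
\]
with the following property. If $P$ is a polynomial map in the image of $t_x$ and $u\in T_xX$ is non-zero, then
\begin{equation}
\label{eq-P}
P(u)=u\wedge w_1\wedge\dots\wedge w_g, \qquad \mbox{for some } w_1,\dots,w_g\in u^\perp.
\end{equation}
\end{lem}

\begin{proof}
The rule $u\otimes(\bar{w}_1\wedge\dots\wedge\bar{w}_g)\mapsto u\wedge w_1\wedge\dots\wedge w_g$ does not depend on the lifts $w_i\in \ell^\perp$ of the vectors $\bar{w}_i\in N$, and it defines an embedding of vector bundles
\begin{equation}
\label{eq-wedge}
\ell\otimes\wedge^gN\hookrightarrow p^*(\wedge^{g+1}TX).
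\end{equation}
Put $d:=k+1$. Composing ${\rm id}_\ell\otimes s$ with (\ref{eq-wedge}) we get a non-zero section of $\ell^{-d}\otimes p^*(L_F^{-1}\otimes\wedge^{g+1}TX)$. It is non-zero on some fiber of $p$, so $d\geq 0$. Let $t$ correspond to this section under the identification $p_*(\ell^{-d})=\Sym^dT^*X$. For $e$ in the fiber of $L_F$ at $x$, the vector $t_x(e)(u)$ is the image of $u\otimes s(e\otimes u^{k})$ under (\ref{eq-wedge}). It has the form (\ref{eq-P}), because the values of $s$ are decomposable.
\end{proof}

\section{Proof of Theorem \ref{thm-stability}}
\label{sec-proof}

Fix a K\"{a}hler class $\omega$ on $X$. Recall that $Sp(n)$ is the group of unitary transformations of $\CC^{2n}$ preserving $\sum_{i=1}^n dz_{2i-1}\wedge dz_{2i}$, and that it acts transitively on the unit sphere. We use two classical results.

\smallskip
\noindent
{\bf Holonomy} (\cite{yau} and \cite[Prop.~4]{beauville}).
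{\em The class $\omega$ is represented by a Ricci-flat K\"{a}hler metric. Each tangent space $T_xX$ has unitary coordinates in which $\sigma_x$ is a multiple of $\sum dz_{2i-1}\wedge dz_{2i}$ and the holonomy group of this metric is $Sp(n)$.}

\smallskip
\noindent
{\bf Bochner's principle} (\cite[Ch.~III, Theorem 1.9]{kobayashi}).
{\em Consider a holomorphic Hermitian vector bundle over a compact K\"{a}hler manifold, and let $\Theta$ be the curvature of its Chern connection. If the mean curvature $\sqrt{-1}\Lambda\Theta$ is everywhere negative semi-definite, then every holomorphic section is parallel.}

\smallskip
\noindent
Here $\Lambda$ denotes contraction with the K\"{a}hler form.

\begin{lem}
\label{lemma-negative}
If $F\subset E$ has rank $g$ and $0<g<2n-2$, then $\deg_\omega(L_F)<0$.
\end{lem}

\begin{proof}
Suppose that $\deg_\omega(L_F)\geq 0$, and let $t$ be as in Lemma \ref{lemma-tensor}. Give $X$ the Ricci-flat metric in the class $\omega$. The mean curvature of $TX$ is the Ricci curvature, so it vanishes, and so does that of $\Sym^dT^*X\otimes\wedge^{g+1}TX$. By the $\partial\bar{\partial}$-lemma, $L_F$ has a Hermitian metric with harmonic curvature form. Its mean curvature is then a constant, equal to a positive multiple of $\deg_\omega(L_F)$. Bochner's principle thus applies to $L_F^{-1}\otimes\Sym^dT^*X\otimes\wedge^{g+1}TX$ and shows that $t$ is parallel.

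Choose a point $x$, a polynomial map $P$ in the image of $t_x$, and a unit vector $u\in T_xX$, such that $P(u)\neq 0$. By (\ref{eq-P}), $P(u)$ is a Pl\"{u}cker vector of a subspace $W\subset T_xX$ satisfying
\[
\CC u\subset W\subset u^\perp, \qquad \dim W=g+1.
\]
Let $\gamma$ be the holonomy of $TX$ around a loop based at $x$, and let $\lambda\in\CC^*$ be the holonomy of $L_F$ around the same loop. As $t$ commutes with parallel transport, we have
\[
(\wedge^{g+1}\gamma)\bigl(P(\gamma^{-1}u)\bigr)=\lambda P(u).
\]
Consequently, every element of the holonomy group which fixes $u$ maps $W$ to itself.

By transitivity on the unit sphere, we may choose the coordinates on $T_xX$ so that $u=(1,0,\dots,0)$. Then $u^\perp=\CC u\oplus U$, where $U:=\{z_1=z_2=0\}$, and so $W\cap U$ has dimension $g$. The subgroup $Sp(n-1)\subset Sp(n)$ acting on the last $2n-2$ coordinates fixes $u$ and preserves $U$. It therefore preserves $W\cap U$. But it acts transitively on the unit sphere of $U$, so $W\cap U$ is either $0$ or $U$. This contradicts $0<g<2n-2$.
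\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-stability}}]
Let $F\subset E$ have rank $g$, with $0<g<2n-2$, and put $c:=c_1(\SheafHom(E,F))$. The untwisted line bundles $\det\SheafHom(E,F)$ and $\det(F)^{2n-2}\otimes\det(E)^{-g}$ are canonically isomorphic where $E$ and $F$ are locally free. The complement of that locus has codimension at least $2$, so the isomorphism extends over $X\times X$. Lemma \ref{lemma-leading-term}(\ref{item-trivial}) now gives
\[
\delta^*c=(2n-2)\,c_1(L_F).
\]
Since $X$ is simply connected, the K\"{u}nneth formula gives $c=f_1^*a+f_2^*b$ with $a,b\in H^2(X,\ZZ)$, and then $a+b=\delta^*c$. Expanding $\tilde{\omega}^{4n-1}$ we find
\begin{equation}
\label{eq-kunneth}
\begin{split}
\deg_{\tilde{\omega}}(\SheafHom(E,F))
&=\binom{4n-1}{2n}\left(\int_X\omega^{2n}\right)\int_X\omega^{2n-1}(a+b)\\
&=(2n-2)\binom{4n-1}{2n}\left(\int_X\omega^{2n}\right)\deg_\omega(L_F).
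\end{split}
\end{equation}
The last expression is negative, by Lemma \ref{lemma-negative}.
\end{proof}

\end{document}
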